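\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Gr}{Gr}
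\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\title[Rank $2$ bundles on del Pezzo manifolds]{Classification of rank two bundles with nef anti-canonical divisor on del Pezzo manifolds of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the rank two vector bundles on del Pezzo manifolds of Picard rank one, of every degree and dimension, whose projectivizations have nef anti-canonical divisor.
In dimension at least four there are six types, all of them weak Fano, and we give examples of each.
On any Fano threefold of Picard rank one, we show that the bundles for which this divisor is nef but not big are pulled back from $\Gr(2,4)$.
\end{abstract}
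\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Projective bundles are a basic source of Fano and weak Fano manifolds of Picard rank $2$.
A vector bundle $\E$ is called \emph{Fano} if $-K_{\P(\E)}$ is ample \cite{SW}, and \emph{weak Fano} if $-K_{\P(\E)}$ is nef and big \cite{Langer}.
Fukuoka, Hara and Ishikawa \cite{FHI1} showed that the rank $2$ weak Fano bundles on a del Pezzo $3$-fold of degree $4$ fall into seven types.
Their theorem fixes the degree, fixes the dimension, and assumes bigness.
The aim of this article is to remove the three restrictions together.

\subsection{Known classification of weak Fano bundles}
In dimension $3$, the other degrees were treated in \cite{Ishikawa,FHI2}, and rank $2$ weak Fano bundles are now classified on all Fano $3$-folds of Picard rank $1$ \cite{FHI3}.
These works assume bigness, as does the global generation theorem \cite[Theorem~1.7]{FHI1}.
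In higher dimensions the classification is known on projective spaces, by Yasutake \cite{Yasutake}, and on quadrics, by Takahashi \cite{Tak1,Tak2}.
Both extend the work of Ancona, Peternell and Wi\'sniewski on Fano bundles \cite{APW}.

Del Pezzo manifolds are the next case in the order of the index.
In dimension at least $4$, the earlier results that we know of concern Fano bundles.
Mu\~noz, Occhetta and Sol\'a Conde classified those of rank $2$ when $H^{2}(X,\Z)\simeq H^{4}(X,\Z)\simeq\Z$ \cite{MOS2} and when $X=\Gr(2,5)$ \cite{MOS1}.
Ample rank $2$ bundles with determinant $-K_X$ on $4$-folds were classified by Novelli--Occhetta and Kanemitsu \cite{NO,Kanemitsu}.
The main difficulty on del Pezzo $4$-folds, and in degree $5$, is that $c_2(\E)$ need not be proportional to the square of the polarization.

\subsection{Main Results}
In this article, a \emph{del Pezzo manifold} is a smooth projective variety $X$ of dimension $n\geq3$ such that $\Pic X$ is generated by an ample divisor $H$ with $-K_X\sim(n-1)H$.
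Its degree is $d=H^n$.
A rank $2$ bundle $\E$ is \emph{normalized} if $c_1(\E)=c_1H$ with $c_1\in\{0,-1\}$.
We put $c:=c_2(\E).H^{n-2}$.

\begin{thm}\label{mthm}
Let $X$ be a del Pezzo manifold of dimension $n\geq4$ and degree $d$, and let $\E$ be a normalized rank $2$ bundle on $X$.
Then $-K_{\P(\E)}$ is nef if and only if $\E$ belongs to the following list.
\begin{enumerate}[(i)]
\item $\cO_X(a)\oplus\cO_X(b)$ with $|a-b|\leq n-1$.
\item The non-split extension $0\to\cO_X\to\E\to\I_P\to0$, where $P\simeq\P^{n-2}$ is a linear subspace, and $(n,d)=(4,3)$, $(4,4)$, $(4,5)$ or $(5,5)$.
\item The non-split extension $0\to\cO_X(-1)\to\E\to\I_Q\to0$, where $(Q,H|_Q)$ is a possibly singular quadric of dimension $n-2$, and $(n,d)=(4,2)$, $(4,3)$, $(4,4)$, $(4,5)$, $(5,5)$ or $(6,5)$.
\item A bundle with $c_1=0$ such that $\E(1)$ is Ulrich, that is, $H^\bullet(\E(-j))=0$ for $0\leq j\leq3$, and $(n,d)=(4,2)$, $(4,3)$ or $(4,4)$.
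\item The non-split extension $0\to\cO_X(-1)\to\E\to\I_S(1)\to0$, where $S$ is a smooth del Pezzo surface of degree $8$ with $-K_S\sim H|_S$ and $\I_S(2)$ globally generated, and $(n,d)=(4,5)$.
\item The pull-back of a Cayley bundle by a morphism $\varphi\colon X\to Q^5$ with $\varphi^*\cO(1)\simeq\cO_X(1)$, and $(n,d)=(4,4)$ or $(5,4)$.
\end{enumerate}
All these bundles are weak Fano.
Each type occurs for each listed pair $(n,d)$, and if $d\geq4$ it occurs on every $X$ with these invariants.
\end{thm}

Thus bigness is automatic for $n\geq4$.
This fails for $n=3$.
The next theorem describes the missing bundles, and holds for every index.

\begin{thm}\label{thm-3}
Let $\E$ be a rank $2$ bundle on a smooth Fano $3$-fold $X$ of Picard rank $1$.
Then $-K_{\P(\E)}$ is nef and not big if and only if a twist of $\E$ is the pull-back of the dual tautological bundle by a morphism $\varphi\colon X\to\Gr(2,4)$ with $\varphi^*\cO(1)\simeq\cO_X(-K_X)$.
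A del Pezzo $3$-fold carries such a bundle if and only if $d\geq2$.
\end{thm}

Together with \cite{Ishikawa,FHI1,FHI2}, these theorems classify the rank $2$ bundles with $-K_{\P(\E)}$ nef on all del Pezzo manifolds of Picard rank $1$.

\begin{rem}
\begin{enumerate}
\item Consider a smooth intersection of two quadrics. For $n=3$, the list of \cite{FHI1} gains exactly one type, with $(c_1,c)=(0,4)$. There are four indecomposable types for $n=4$, one for $n=5$, and none for $n\geq6$.
\item The bundles (ii), (iv) and (v) are Fano. We have not found (v) in the literature.
\item We do not address existence in Theorem~\ref{thm-3} when the index is different from $2$.
\end{enumerate}
\end{rem}

\subsection{Key results for proving Theorem~\ref{mthm}}
The largest part of the proof is the determination of the Chern classes.
Let $X_4\subset X$ be a smooth $4$-dimensional linear section and put $\chi_0:=\chi(\E|_{X_4}(-1))$.

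\begin{thm}\label{thm-num}
Let $n\geq4$, and let $\E$ be an indecomposable normalized rank $2$ bundle with $-K_{\P(\E)}$ nef.
Then $H^0(\E(-1))=0$, $\chi_0=0$, and one row of the following table holds.
\[
\begin{array}{c|l|l}
(c_1,c)&(n,d)&\\ \hline
(0,1)&(4,3),(4,4),(4,5),(5,5)&h^0(\E)>0\\
(-1,2)&(4,2),(4,3),(4,4),(4,5),(5,5),(6,5)&h^0(\E)=0,\ h^0(\E(1))>0\\
(0,2)&(4,2),(4,3),(4,4)&h^0(\E)=0\\
(0,3)&(4,3),(4,4),(4,5)&h^0(\E)=0\\
(-1,4)&(4,4),(5,4)&h^0(\E)=0,\ c_2(\E)=H^2
\end{array}
\]
\end{thm}

The first three rows lead quickly to (ii), (iii) and (iv).
The last two are handled by the following theorems.

\begin{thm}\label{thm-gg}
If $(c_1,c)=(0,3)$ in Theorem~\ref{thm-num}, then $\E(1)$ is globally generated and $d=5$.
\end{thm}

\begin{thm}\label{thm-Cayley}
If $(c_1,c)=(-1,4)$ in Theorem~\ref{thm-num}, then $\E$ is of type (vi).
\end{thm}

\subsection{Outline of proof of our results}
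\subsubsection{Outline for Theorem~\ref{thm-num}}
As in \cite{APW,MOS1,FHI1}, we start from the positivity of Segre classes, the Riemann--Roch theorem and the Le Potier vanishing.
Several extra solutions survive, and we remove most of them by restricting $\E$ to families of lines, planes and quadric surfaces.
One solution on the quintic $4$-fold is realized in characteristic $3$ by the Frobenius pull-back of the tautological bundle.
We exclude it over $\C$ by means of its Atiyah class.

\subsubsection{Outline for Theorems~\ref{thm-gg} and \ref{thm-Cayley}}
For Theorem~\ref{thm-gg}, we apply an extension argument in the style of Reider \cite{Reider} on every smooth surface section.
For Theorem~\ref{thm-Cayley}, we write $\E$ as the cohomology of a monad and identify the middle term using matrix factorizations and Eisenbud's operators \cite{Eisenbud}.

\subsubsection{Outline for Theorem~\ref{thm-3}}
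The ladders used in \cite{FHI1} require bigness.
We show instead that the section ring $R$ of $-\frac12K_{\P(\E)}$ is factorial, and that the first cohomology groups form its canonical module.
This determines the Hilbert series of $R$ and shows that $R$ is generated in degree $1$.

\subsection{Organization of this article}
After the preliminaries of \S\ref{sec-pre}, we prove Theorems~\ref{thm-num}, \ref{thm-gg} and \ref{thm-Cayley} in \S\ref{sec-num}, \S\ref{sec-gg} and \S\ref{sec-Cayley}.
In \S\ref{sec-ex} we deduce Theorem~\ref{mthm} and construct the examples.
Theorem~\ref{thm-3} is proved in \S\ref{sec-3}.

\begin{NaC}
The ground field is $\C$, $\P(\E)=\Proj\Sym\E$, and stability means slope stability.
Chern classes are taken in cohomology.
$Q^m$ is the smooth quadric of dimension $m$, and spinor bundles have slope $-1/2$, as in \cite{Ott1}.
A \emph{Cayley bundle} is a stable rank $2$ bundle $\mathcal C$ on $Q^5$ with $(c_1,c_2)=(-1,1)$; then $\mathcal C(2)$ is globally generated \cite{Ott2}.

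By \cite{Fujita}, a del Pezzo manifold has degree $d=1,\dots,5$ and is, respectively, a sextic in $\P(1^n,2,3)$, a quartic in $\P(1^{n+1},2)$, a cubic, an intersection of two quadrics, or the unique smooth $n$-dimensional linear section of $\Gr(2,5)$.
The system $|H|$ is free for $d\geq2$ and very ample for $d\geq3$.

We put $q:=c_2(\E)^2.H^{n-4}$.
For $d=5$ and $n\geq4$, the group $H^4(X,\Z)$ has the basis $\sigma_{11}=c_2(\U)$, $\sigma_2=H^2-\sigma_{11}$, where $\U$ is the tautological subbundle.
In this case we write
\[c_2(\E)=u\sigma_2+v\sigma_{11},\quad x:=u+v,\qquad\text{so that}\qquad c=u+2x,\quad q=u^2+x^2.\]
A \emph{$\sigma$-plane} is a plane $\{U\mid V_1\subset U\subset V_4\}$, and a \emph{$\rho$-plane} is a plane $\{U\mid U\subset V_3\}$, where $V_i\subset\C^5$ has dimension $i$.
The degree of $c_2(\E)$ on them is $u$ and $v$ respectively.
\end{NaC}

\section{Preliminaries}\label{sec-pre}
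In \S\S\ref{sec-pre}--\ref{sec-Cayley}, $X$ is a del Pezzo manifold with $n\geq4$, and $\E$ is a normalized rank $2$ bundle with $-K_{\P(\E)}$ nef.

\subsection{Numerical formulas}
Let $\pi\colon M=\P(\E)\to X$ be the projection and $\xi$ the tautological divisor.
Put $\zeta=\xi-\frac{c_1}{2}H$ and $\gamma=c_2(\E)-\frac{c_1^2}{4}H^2$.
Since $\zeta^2=-\gamma$, we have
\begin{equation}\label{eq-segre}
\begin{gathered}
\pi_*(\zeta+tH)^3=3t^2H^2-\gamma,\qquad \pi_*(\zeta+tH)^4=4t^3H^3-4t\gamma H,\\
\pi_*(\zeta+tH)^5=5t^4H^4-10t^2\gamma H^2+\gamma^2.
\end{gathered}
\end{equation}
The divisor $\eta:=-\frac12K_M=\zeta+\frac{n-1}{2}H$ is nef.
Hence $s_j:=\pi_*\eta^{j+1}$ is non-negative on $j$-dimensional subvarieties.
By the Khovanskii--Teissier inequalities \cite[\S1.6]{Laz}, the sequence $(\eta^j.H^{\dim D-j}.D)_j$ is non-negative and log-concave for every subvariety $D\subset M$.

The Le Potier theorem \cite[Theorem~7.3.5]{Laz} says that $H^i(\omega_X\otimes\F)=0$ for $i\geq2$ if $\F$ is ample of rank $2$.
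As $\eta+\varepsilon H$ is ample for $\varepsilon>0$, we obtain
\begin{equation}\label{eq-LP}
H^i(\E(j))=0\quad\text{if } i\geq2\text{ and }2j+c_1+n-1>0.
\end{equation}

On a smooth $4$-fold $V$ with $-K_V=iH$, where $c$ and $q$ are computed on $V$, the Riemann--Roch theorem reads
\begin{equation}\label{eq-RR}
\begin{split}
\chi(\E(j))={}&\chi(\cO(j))+\chi(\cO(j+c_1))-\frac c2\Bigl(j+\frac{c_1+i}{2}\Bigr)^2\\
&+\frac{(i^2-c_1^2)c-2c_2(\E).c_2(V)+2q}{24}.
\end{split}
\end{equation}

\begin{lem}\label{lem-RR}
\begin{enumerate}
\item We have $12\chi_0=q-(\frac{12}{d}-1+c_1)c$ if $d\leq4$, and $12\chi_0=u^2+x^2-x-(1+c_1)c$ if $d=5$.
\item On $X_4$, the pair $(\chi(\E),\chi(\E(1)))$ equals $(\chi_0+2-c,\ \chi_0+2d+6-3c)$ if $c_1=0$, and $(\chi_0+1-\frac c2,\ \chi_0+d+4-2c)$ if $c_1=-1$.
\item If $c_1=-1$, then $c$ and $\chi_0$ are even.
\item If $Y$ is a smooth $5$-dimensional linear section, then $\chi_0=(1-c_1)\chi(\E|_Y(-1))$.
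\end{enumerate}
\end{lem}
\begin{proof}
We have $c_2(X_4)=(2+\frac{12}{d})H^2$ for $d\leq4$ and $c_2(X_4)=4H^2+\sigma_{11}$ for $d=5$.
So (1) and (2) follow from \eqref{eq-RR}, and (2) gives the parity of $c$.
If $c_1=-1$, then $\det\E(-1)=\omega_{X_4}$ on $X_4$.
Serre duality gives $h^i=h^{4-i}$ for this bundle, and a non-degenerate alternating form on its $H^2$.
Hence $\chi_0$ is even.
For (4), note that $\chi_0=\chi(\E|_Y(-1))-\chi(\E|_Y(-2))$, and that $\chi(\E|_Y(-2))=-\chi(\E|_Y(-2-c_1))$ by Serre duality.
\end{proof}

\subsection{Bundles with sections}
Let $Y\subseteq X$ be a smooth linear section of dimension $m\geq3$ with $H^0(\E|_Y)\neq0$.
Take the largest $b\geq0$ such that $\E|_Y(-b)$ has a non-zero section, and put
\[k=2b-c_1,\qquad t=(n-1-k)/2.\]
The zero scheme $Z$ of this section is empty or of codimension $2$, and has degree $z=c+b(b-c_1)d$.
If $z=0$, then $\E|_Y$ splits.
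The section defines a prime divisor $D\equiv\zeta-\frac k2H$ on $\P(\E|_Y)$.
For $\delta_j:=\eta^j.H^{m-j}.D$, formula \eqref{eq-segre} gives
\begin{equation}\label{eq-delta}
\delta_1=td,\qquad\delta_2=t^2d-z,\qquad\delta_3=t^3d-(3t+k)z,
\end{equation}
and $\delta_4=t^4d-6t^2c+q$ if $k=0$ and $m\geq4$.
In particular,
\begin{equation}\label{eq-z}
t\geq0\quad\text{and}\quad z\leq\frac{t^3d}{3t+k}.
\end{equation}

\begin{lem}\label{lem-small}
Let $d\geq2$, and let $Z\subset X$ be a Gorenstein subscheme of pure codimension $2$ with $\omega_Z\simeq\cO_Z(-r)$.
\begin{enumerate}
\item If $\deg Z=1$, then $Z\simeq\P^{n-2}$ and $r=n-1$.
\item If $\deg Z=2$ and $r=n-2$, then $(Z,H|_Z)$ is a quadric.
\item If $\deg Z=2$ and $r\geq n$, then $Z$ is a double structure on a linear $\P^{n-2}$.
\end{enumerate}
\end{lem}
\begin{proof}
General sections of $H$ give a finite flat morphism $\varphi\colon Z\to\P^{n-2}$ of degree $\deg Z$.
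This proves (1).
In degree $2$ we have $\varphi_*\cO_Z=\cO\oplus\cO(e)$, and duality gives $e=r-n+1$.
The algebra structure is given by a section of $\cO(-2e)$.
This is a quadratic form in case (2), and zero in case (3).
\end{proof}

\begin{prop}\label{prop-unstable}
Suppose that $n=4$ or $d=5$.
If $\E$ is indecomposable, then $H^0(\E(-1))=0$.
\end{prop}
\begin{proof}
Otherwise we have $k\geq2$ and $z>0$ for $Y=X$.
By \eqref{eq-z}, either $n=5$ and $z=1$, or $n=6$ and $z\leq2$.
Since $\omega_Z=\cO_Z(1-n-k)$, Lemma~\ref{lem-small} rules out $z=1$.
For $z=2$ it gives a linear $\P^4$ in $\Gr(2,5)$, which does not exist.
\end{proof}

\subsection{Restriction to lines}
Let $p\colon\P(\mathcal W)\to T$ be a family of lines over a smooth projective variety $T$, with evaluation map $\ev$ and tautological class $h=\ev^*H$.
Then $h^2=w_1h-w_2$, where $w_i=c_i(\mathcal W)$.
For a rank $2$ bundle $\G$ with $c_1(\G)=mH$, write $\ev^*c_2(\G)=\alpha h+\beta$ with classes $\alpha,\beta$ on $T$, and put
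\[r(\G):=\alpha^2+m^2\beta\quad(m>0),\qquad r(\G):=\alpha\quad(m=0).\]
The next lemma holds on any polarized manifold.
It is an elementary counterpart of the formulas for splitting loci in \cite{Larson}.

\begin{lem}\label{lem-lines}
If $\G$ is nef on every line of the family, then $\prod_{0\leq2j\leq m}r(\G(-j))=0$.
\end{lem}
\begin{proof}
We argue in the Chow ring of $T$.
For $j\leq m/2$, let $T_j\subset T$ be the closed set where $\G$ has splitting type $(m-i,i)$ with $i\leq j$.
Then $T_{\lfloor m/2\rfloor}=T$ and $T_{-1}=\varnothing$.
Over $T_j\setminus T_{j-1}$, the bundle $\ev^*\G(-j)$ has constant type $(m-2j,0)$.
If $m=2j$, it is pulled back from the base, so its class $\alpha$ is zero there.
If $m>2j$, it has a quotient line bundle pulled back from the base, of class $y$ say, so its second Chern class is $(m-2j)yh-y^2$.
In both cases $r(\G(-j))$ acts by zero on the cycles of $T_j\setminus T_{j-1}$.
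It therefore sends cycles on $T_j$ to classes supported on $T_{j-1}$, and the product kills $[T]$.
\end{proof}

For $d\in\{4,5\}$, the lines through a general point of $X$ form a smooth irreducible variety of dimension $n-3$: an intersection of two quadrics, or a linear section of $\P^1\times\P^2$.
So $X$ has a unique covering family of lines, of dimension $2n-4$.
A \emph{general line} is a general member of this family.
We call a line $l$ \emph{balanced} if $\E|_l\simeq\cO\oplus\cO(c_1)$.

\begin{lem}\label{lem-GM}
\begin{enumerate}
\item If $d\in\{4,5\}$ and $H^0(\E(-1))=0$, then a general line is balanced.
\item Let $\Sigma\subset X$ be a plane containing a balanced line, or a smooth quadric surface with a balanced line in each ruling. Then $c_2(\E).\Sigma\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This is the Grauert--M\"ulich argument.
Suppose that a general line has type $(a,c_1-a)$ with $a\geq1$.
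The relative tangent bundle of $\ev$ restricts to this line as $\cO(-1)^{n-3}$, which has no non-zero map to $\cO(c_1-2a)$.
As the general fiber of $\ev$ is connected, the subbundles $\cO(a)$ descend to a rank $1$ subsheaf of $\E$ of degree $a$ \cite[Ch.~II, Lemma~2.1.2]{OSS}.
This contradicts $H^0(\E(-1))=0$.

(2) Balanced lines form an open set.
Hence $H^2(\E|_\Sigma)=0$ by Serre duality, and no non-zero section of $\E|_\Sigma$ vanishes on a curve.
If $c_2(\E).\Sigma<0$, then $\chi(\E|_\Sigma)\geq1-c_2(\E).\Sigma>0$.
So there is a section with finitely many zeros, which forces $c_2(\E).\Sigma\geq0$.
\end{proof}

\section{Numerical bounds: Proof of Theorem~\ref{thm-num}}\label{sec-num}
Let $\E$ be indecomposable.
If $n=4$ or $d=5$, then $H^0(\E(-1))=0$ by Proposition~\ref{prop-unstable}.
In that situation the case $c=0$, $\chi(\E)>0$ cannot occur, since \eqref{eq-LP} would give a nowhere vanishing section.
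The Hodge--Riemann relations on $X_4$ give $q\geq c^2/d$, with equality only if $c_2(\E)$ is proportional to $H^2$.

For $(n,d)=(4,5)$ we use the following family of $\sigma$-planes.
Here $X$ is the variety of $2$-planes isotropic for a pencil of skew forms $\omega_s$ of rank $4$ on $\C^5$.
These forms have no common kernel, because $X$ contains no $\P^3$.
Let $V_1$ be the kernel of $\omega_s$, and $V_4$ its orthogonal for the other forms.
The corresponding $\sigma$-planes lie in $X$.
They form a $\P^2$-bundle $\varpi\colon R\to\P^1$ with a morphism $g\colon R\to X$ whose image is a divisor.

\subsection{The case $n=4$, $c_1=0$}\label{ss-even}
By \eqref{eq-LP} we have $\chi_0\leq0$, and \eqref{eq-segre} gives
\[(s_2H^2,\ s_3H,\ s_4)=\Bigl(\frac{27d}{4}-c,\ \ \frac{27d}{2}-6c,\ \ \frac{405d}{16}-\frac{45c}{2}+q\Bigr).\]

\subsubsection*{Step 1: $d\leq4$}
Here $c^2/d\leq q=(\frac{12}{d}-1)c+12\chi_0$, so $c\geq0$.
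The inequality $s_4\geq0$ gives $c\leq2,2,3,4$ for $d=1,2,3,4$.
Then $q\geq0$ and $s_4\geq0$ force $\chi_0=0$, and so $c\neq0$.
For $d=1$ and $c=1,2$, the triple above is $(\frac{23}{4},\frac{15}{2},\frac{221}{16})$ or $(\frac{19}{4},\frac32,\frac{37}{16})$.
Neither is log-concave.
Hence $2\leq d\leq4$ and $1\leq c\leq d$.

\subsubsection*{Step 2: $d=5$}
Now $12\chi_0=u(u-1)+x(x-3)\geq-2$.
Hence $\chi_0=0$ and
\begin{equation}\label{eq-eight}
(u,x)\in\bigl(\{0,1\}\times\{0,3\}\bigr)\cup\bigl(\{-1,2\}\times\{1,2\}\bigr).
\end{equation}
The pair $(1,3)$ violates $s_4\geq0$.
Since $\xi+\frac32H$ is nef, $\E(1)$ is nef on lines.
We apply Lemma~\ref{lem-lines} to the $3$-fold $T$ of lines in the fibers of $\varpi$.

Let $f$ denote the class of a fiber over $\P^1$, and put $e=(g^*H)^3>0$.
On $T$ we have $w_1^3=2e$, $w_1w_2=e$ and $w_1^2f=w_2f=1$.
Write $g^*c_2(\E)=u(g^*H)^2+y\,g^*H.f$.
Since $g_*[R]=\frac e5H$, we have $ue+y=ce/5$.
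For $\E$ we get $\alpha=uw_1+yf$ and $\beta=-uw_2$, so
\[0=\alpha\bigl((\alpha+w_1)^2+4(\beta-w_2)\bigr)=(u^2-1)(2ue+3y)=\frac e5(u^2-1)(3c-5u).\]
This excludes $(0,3)$, $(2,1)$ and $(2,2)$.
We are left with $c=1$, or with $(u,x)=(-1,2)$, where $c=3$ and $q=5$.

\subsubsection*{Step 3: sections}
If $c=1$, then $h^0(\E)\geq\chi(\E)=1$.
For $d=2$ this gives $(\delta_2,\delta_3,\delta_4)=(\frac72,\frac94,\frac{13}{8})$, which is not log-concave.
So $d\geq3$.

If $c\geq2$, then $\frac{81}{16}d-\frac{27}{2}c+q<0$ in each remaining case.
This number would be $\delta_4$ if $\E$ had a section, so $H^0(\E)=0$.
Finally let $c=d=4$.
Then $h^0(\E(1))\geq\chi(\E(1))=2$, and the members of $|\xi+H|$ are prime because $H^0(\E)=0$.
Intersecting two of them, we get
\[0\leq\eta^3(\eta-\tfrac12H)^2=s_4-s_3H+\tfrac14s_2H^2=-5,\]
a contradiction.

\subsection{The case $n=4$, $c_1=-1$}\label{ss-odd}
If $H^0(\E)\neq0$, then \eqref{eq-z} gives $0<c\leq d/4$, which is impossible for even $c$.
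So $\E$ is stable, and $c>0$ by the Bogomolov inequality.
By \eqref{eq-LP} we have $\chi(\E)\leq0$, that is, $\chi_0\leq\frac c2-1$.
Moreover
\[(s_2H^2,\ s_3H,\ s_4)=(7d-c,\ 15d-6c,\ 31d-23c+q).\]

Let $d\leq4$.
Lemma~\ref{lem-RR} gives $0\leq s_4\leq31d-12-(19-\frac{12}{d})c$.
Hence $c\leq2,2,4,6$ for $d=1,2,3,4$.
We also have
\[0\leq q-c^2/d=c(12-2d-c)/d+12\chi_0.\]
Since $\chi_0$ is even, we get $\chi_0=0$ if $c\leq4$, and $\chi_0=2$ if $c=6$.
For $d=1$ the triple is $(5,3,5)$, which is not log-concave.
For $c=d=4$ we get $q=4$, so $c_2(\E)=H^2$.

Let $d=5$.
Then $12\chi_0=u^2+x(x-1)\leq6c-12$ and $0\leq s_4\leq143-17c+x$.
Eliminating $c$ gives $x\leq6$.
Hence $c\leq8$ and $\chi_0\in\{0,2\}$.
The solutions are $(u,x)=(0,1)$, with $c=2$ and $\chi_0=0$, and $(u,x)=(-2,5)$, with $c=8$.

Whenever $c=2$, we have $h^0(\E(1))\geq\chi(\E(1))=d$.
It remains to exclude $(d,c)=(3,4)$, $(4,6)$ and $(5,8)$.

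\begin{claim}
$(d,c)\neq(3,4)$.
\end{claim}
\begin{proof}
Write $c_2(\E)=\frac43H^2+\nu$ with $\nu$ primitive.
As $q=8$, we have $\nu^2=\frac83$.
Let $T$ be the variety of lines on the cubic $X$, and put $\theta=p_*\ev^*\nu$.
The relation $H.\nu=0$ gives $\ev^*\nu=\theta(h-w_1)$ and $\theta w_2=0$.
We have $w_1^2w_2=45$ and $w_2^2=27$.
By \cite{BD}, $(w_1+s\theta)^4=3(6-s^2\nu^2)^2$ for all $s$.
Thus
\[w_1^4=108,\qquad w_1^3\theta=w_1\theta^3=0,\qquad w_1^2\theta^2=-16,\qquad\theta^4=\tfrac{64}{3}.\]
Since $\E(2)$ is nef, Lemma~\ref{lem-lines} gives $r(\E(1))r(\E(2))=0$.
But this product equals
\[\bigl(\tfrac{16}{9}w_1^2-\tfrac43w_2+\tfrac53w_1\theta+\theta^2\bigr)\bigl(\tfrac{100}{9}w_1^2-30w_2-\tfrac73w_1\theta+\theta^2\bigr)=24.\qedhere\]
\end{proof}

For $(n,d)=(4,4)$ we recall the classical description of $H^4(X)$.
Diagonalize the two quadrics in $\P^6$.
Forgetting the $i$-th coordinate gives double covers $\varphi_i\colon X\to Q^4$, $1\leq i\leq7$.
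The two families of planes on $Q^4$ pull back to quadric surfaces of classes $\frac12H^2\pm e_i$, where $e_i$ is primitive and $e_i^2=1$.
Changing the sign of the $j$-th coordinate fixes $e_j$ and negates every other $e_i$.
So the $e_i$ are orthogonal, and they form a basis of the primitive cohomology since $b_4(X)=8$.
The $4$-fold $X$ contains a plane $P$.
Each $\varphi_i(P)$ is a plane, so $P.e_i=\pm\frac12$.
By moving $P$ with the sign changes, we can flip any even number of these seven signs.

\begin{claim}
$(d,c)\neq(4,6)$.
\end{claim}
\begin{proof}
We have $c_2(\E)=\frac32H^2+\sum p_ie_i$ with $\sum p_i^2=q-9=21$.
The degrees of $c_2(\E)$ on the quadric surfaces above are $3\pm p_i$, so $p_i\in\Z$.

Fix one of these $3$-dimensional families of quadric surfaces.
A line $l$ lies on at most one member, because $\varphi_i(l)$ lies on exactly one plane of each family.
Hence the lines in either ruling of a general member move in a covering family of dimension $4$, and are general lines of $X$.
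Lemma~\ref{lem-GM} gives $|p_i|\leq3$.

Since $\E(2)$ is nef, we have $0\leq2c_2(\E(2)).P=7+\sum\pm p_i$ for every plane $P$ \cite[\S8.2]{Laz}.
Therefore $\sum|p_i|\leq7+2\min|p_i|$.
If some $p_i$ is zero, then $21=\sum p_i^2\leq3\sum|p_i|\leq21$.
This forces all $|p_i|\in\{0,3\}$, which is impossible as $9\nmid21$.
Otherwise the $|p_i|$ are $3,2,2,1,1,1,1$, and their sum is $11>9$.
\end{proof}

\begin{claim}
$(d,c)\neq(5,8)$.
\end{claim}
\begin{proof}
The bundle $\F=\E(2)$ is nef, with $c_1(\F)=3H$ and $c_2(\F)=9\sigma_{11}$.
Let $P$ be any fiber of $\varpi\colon R\to\P^1$.
As $c_2(\F|_P)=0$, the bundle $\F|_P$ is unstable.
So it is an extension of some $\I_Z(3-b)$ by $\cO(b)$ with $b\geq2$.
Nefness gives $b\leq3$, and $b(3-b)+\deg Z=0$ gives $\F|_P\simeq\cO(3)\oplus\cO$.
Hence there is an exact sequence of bundles
\[0\to\K\to g^*\F\to\cL\to0,\qquad\K|_P\simeq\cO(3),\quad\cL|_P\simeq\cO.\]
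We show that $c_1(\cL)=0$.
This gives $g^*c_2(\F)=0$, contradicting $c_2(\F).H^2>0$.

The normal bundle $\N$ of $P$ in $X$ has $c_1=0$ and $c_2=(\sigma_2-\sigma_{11})^2=1$.
A saturated subsheaf $\cO(b)\subset\N$ with $b\geq1$ would have quotient $\I_Z(-b)$ with $Z\neq\varnothing$.
This is impossible, since $\N(1)\simeq\N^\vee(1)$ is globally generated.
As $\chi(\N)=1$, the bundle $\N$ is thus an extension of the ideal of a point by $\cO$.
So $h^0(\N)=1$ and $H^1(\N)=H^2(\N)=H^1(\N(-3))=0$.
The conormal sequences now give:
\begin{enumerate}[(a)]
\item $H^i(\Omega_X|_P(-3))=0$ for $i=0,1$, and $H^0(\Omega_R|_P(-3))=0$;
\item $H^0(\Omega_X|_P)=H^0(\N^\vee)=\C$, and $H^1(\Omega_X|_P)\to H^1(\Omega_P)$ is bijective.
\end{enumerate}

Let $\mathcal B\subset\mathcal End(g^*\F)$ be the sheaf of endomorphisms preserving $\K$.
The quotient is $\K^\vee\otimes\cL$.
By (a) and the Leray spectral sequence,
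\[H^1(\K^\vee\otimes\cL\otimes g^*\Omega_X)=0,\qquad H^0(\K^\vee\otimes\cL\otimes\Omega_R)=0.\]
By the first vanishing, the pull-back of the Atiyah class of $\F$ lifts to $H^1(\mathcal B\otimes g^*\Omega_X)$.
By the second, the Atiyah class of $g^*\F$ has only one lift to $H^1(\mathcal B\otimes\Omega_R)$, namely the one defined by local connections preserving $\K$.
Applying $\mathcal B\to\mathcal End(\cL)$, we see that $c_1(\cL)\in H^1(\Omega_R)$ is the image of a class $\vartheta\in H^1(g^*\Omega_X)$.

Since $\cL$ is trivial on the fibers, (b) shows that $\vartheta$ vanishes on every fiber.
By base change, $\vartheta$ comes from $H^1(\P^1,\varpi_*g^*\Omega_X)$.
It suffices to show that the map $\varpi_*g^*\Omega_X\to\varpi_*\Omega_R=\Omega_{\P^1}$ is zero.
On the fiber $P$, this map pairs $H^0(\N^\vee)$ with the section of $\N$ given by the family $R$.
The result is a constant function on $P$.
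It is zero, because every section of $\N$ vanishes somewhere.
\end{proof}

\subsection{The case $n\geq5$, $d\leq4$}
Here we use the method of \cite{APW,MOS3}.
By the Lefschetz theorem, $c_2(\E)=aH^2$ with $a\in\Z$ (for $d=1$, integrality holds because $a=c$).
Put $\Delta=4a-c_1^2$ and $\lambda_\pm=\frac12(n-1\pm\sqrt{-\Delta})$.
Then $s_j=h_jH^j$, where $h_j=\sum_{i=0}^j\lambda_+^i\lambda_-^{j-i}$.

Suppose that $a\leq0$.
Then $H^0(\E)\neq0$: this follows from the Bogomolov inequality if $\Delta<0$, and from $\chi(\E)=2$ and \eqref{eq-LP} if $\Delta=0$.
Take $k$, $Z$ and $D$ as in \S\ref{sec-pre} with $Y=X$, and put $\varepsilon=\sqrt{-\Delta}$.
We have $[Z]=mH^2$ with an integer $m\geq1$, and $k^2=\varepsilon^2+4m$.
Hence $\frac{k-\varepsilon}{2}\geq\frac{1}{1+\varepsilon}$.
Since $\varepsilon<k\leq n-1$, we have $0<\lambda_-\leq\frac{n-1}{2}$, and so
\[\frac{h_{n-1}}{\lambda_-^n}\geq\frac1{\lambda_-}\sum_{i=0}^{n-1}\Bigl(1+\frac{i\varepsilon}{\lambda_-}\Bigr)\geq2+2\varepsilon.\]
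Therefore $\eta^n.D=d\bigl(\lambda_-^n-\frac{k-\varepsilon}{2}h_{n-1}\bigr)<0$, a contradiction.

So $a>0$.
Let $\phi\in(0,\frac\pi2)$ be the argument of $\lambda_+$.
The number $h_j$ has the sign of $\sin(j+1)\phi$, and $h_j\geq0$ for $j\leq n$.
Thus $(n+1)\phi\leq\pi$, that is,
\[\sqrt\Delta\leq(n-1)\tan\frac{\pi}{n+1}.\]
The right hand side increases to $\pi$.
Hence $a\leq2$.
Moreover $(c_1,a)=(-1,2)$ requires $n\geq10$, and $(c_1,a)=(0,2)$ requires $n\geq18$.
Lemma~\ref{lem-RR} gives $12\chi_0=ad(a+1-c_1)-12a$.
So $(c_1,a,d)$ is one of
\[(-1,1,4),\quad(-1,2,3),\quad(0,2,2),\quad(0,2,4).\]

A complete intersection of multidegree $(d_i)\neq(2)$ in $\P^N$ contains a $\P^r$ if $(r+1)(N-r)\geq\sum\binom{d_i+r}{r}$ \cite{DM}.
Thus $X$ contains a linear $\P^4$ in the last three cases; for $d=2$, apply this to the branch quartic in $\P^n$.
On $\P^4$, formula \eqref{eq-RR} requires $12\mid a(a+1-c_1)$, which fails for $a=2$.
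In the first case $X$ contains a $\P^3$ when $n\geq6$, contrary to the fact that $c_1c_2$ is even on $\P^3$.
Hence $(n,d)=(5,4)$, $c_1=-1$, $c_2(\E)=H^2$ and $\chi_0=0$.
A section of $\E$ would give $k\geq1$ and $z\geq4$, contradicting \eqref{eq-z}.

\subsection{The case $n\geq5$, $d=5$}
Every line of $X$ lies in a $\sigma$-plane of $X$, and also in a $\rho$-plane if $n=6$.
By Lemma~\ref{lem-GM} we have $u\geq0$, and $v\geq0$ if $n=6$.
Let $Y\subseteq X$ be a general $5$-dimensional linear section.
It is defined in $\Gr(2,5)$ by a skew form $\omega$ of rank $4$.
Unless $(n,c_1)=(6,-1)$, \eqref{eq-LP} and Lemma~\ref{lem-GM}~(1) show that $H^i(\E|_Y(-1))=0$ for $i\neq1$.
Then $\chi_0\leq0$ by Lemma~\ref{lem-RR}~(4).

\subsubsection*{Step 1: $c_1=0$}
As in \S\ref{ss-even}, $\chi_0=0$ and \eqref{eq-eight} holds.
On the quadric $3$-fold $Y\cap\Gr(2,V_4)$, with $V_4$ general, we have $\chi(\E(-1))=-x/2$.
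So $x$ is even, and $(u,x)=(1,0)$ or $(2,2)$.
In the first case $v=-1$, so $n=5$, $c=1$ and $h^0(\E)\geq\chi(\E)=1$.

In the second case $c_2(\E)=2\sigma_2$.
The isotropic subspaces $V_3\supset\ker\omega$ are parametrized by $Q^3$.
Let $T$ be the $5$-fold of flags $V_1\subset V_3$ over it, which parametrizes lines $\{V_1\subset U\subset V_3\}$ in $Y$.
Put $\lambda=c_1(V_1^\vee)$ and $\mu=c_1(V_3^\vee)$.
Since $c(V_3^\vee)=1+\mu+\frac12\mu^2$, we have
\[\mu^4=0,\quad\mu^3\lambda^2=\mu^2\lambda^3=2,\quad\mu\lambda^4=1,\]
and $\ev^*\sigma_{11}=\lambda h-\lambda^2$, $\ev^*\sigma_2=\mu h-\frac12\mu^2$.
Thus
\[r(\E)\,r(\E(1))\,r(\E(2))=2\mu\cdot3(\mu^2+2\mu\lambda-\lambda^2)\cdot(-12)(\mu-2\lambda)^2=-720.\]
As $\E(2)$ is nef on lines, this contradicts Lemma~\ref{lem-lines}.

\subsubsection*{Step 2: $c_1=-1$}
We have $12\chi_0=u^2+x(x-1)$.
For $n=5$, the inequality $\chi_0\leq0$ gives $(u,x)=(0,1)$.

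Let $n=6$.
On $Q^4=\Gr(2,V_4)$, formula \eqref{eq-segre} gives
\[0\leq s_3H=130-10x,\qquad0\leq s_4=422-63x+u^2+v^2\leq422-63x+x^2.\]
Hence $0\leq u\leq x\leq7$.
Since $\chi_0$ is even, $24$ divides $u^2+x(x-1)$.
Apart from $(0,0)$, this leaves $(u,x)=(0,1)$ and $(2,5)$.
Formula \eqref{eq-RR} on $Q^4$ requires $12\mid u^2+v^2-x$, which excludes $(2,5)$.

So $\E$ has the Chern classes of $\U$ for $n=5,6$.
Hence $c=2$, $\chi_0=0$ and $h^0(\E(1))\geq\chi(\U^\vee)=5$.
If $\E$ had a section, then Lemma~\ref{lem-small}~(3) would make $\sigma_{11}$ divisible by $2$.
Therefore $H^0(\E)=0$.
This proves Theorem~\ref{thm-num}. \qed

\section{Global generation: Proof of Theorem~\ref{thm-gg}}\label{sec-gg}
Here $n=4$ and $d\geq3$.
By Theorem~\ref{thm-num}, \eqref{eq-LP} and Serre duality,
\[H^\bullet(\E(-1))=H^\bullet(\E(-2))=0,\qquad H^\bullet(\E)=H^1(\E)=\C.\]
Put $\F=\E(1)$.
This bundle is nef on lines.

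\begin{lem}\label{lem-surface}
Let $S\subset X$ be a smooth $2$-dimensional linear section.
Then $\F|_S$ is globally generated and $H^1(\F|_S)=0$.
\end{lem}
\begin{proof}
It suffices to show that $H^1(\F')=0$ whenever $\F'$ is the kernel of a surjection $\F|_S\to\C_y$ with $y\in S$.
Suppose not.
As $\omega_S=\cO_S(-1)$, Serre duality gives a non-split extension
\[0\to\cO_S(-1)\to\G\to\F'\to0,\qquad c_1(\G)=H.\]
The Koszul complex gives $H^\bullet(\E|_S)=H^\bullet(\E)$.
So $\Ext^1(\F',\cO_S)=H^1(\F'(-1))^\vee$ has dimension $2$.
Hence the image $W$ of $\Hom(\G,\cO_S)$ in $H^0(\cO_S(1))$ has codimension at most $2$.
The natural map $\cO_S(-1)\to W^\vee\otimes\cO_S$ extends to a map $\psi\colon\G\to W^\vee\otimes\cO_S$.

The class $-c_1(\operatorname{Im}\psi)$ is effective or zero, so $\psi$ does not have rank $3$.
If it had rank $2$, its kernel would be a rank $1$ subsheaf of $\F'$ whose first Chern class is $H$ plus an effective divisor.
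This contradicts $H^0(\E|_S)=0$.

So $\psi$ has rank $1$.
Its image lies in the saturation $\cO_S(B-H)$ of $\cO_S(-1)$, where $B$ is the fixed divisor of $|W|$.
As the extension does not split, the induced map $\F'\to\cO_B(B-H)$ is non-zero.
The base scheme of $W$ lies in a linear space of dimension at most $1$.
Hence $B$ is a line, and $\cO_B(B-H)=\cO_B(-2)$.
Since $\m_y\F|_S\subset\F'$, we obtain a non-zero map $\F|_B(-1)\to\cO_B(-2)$.
This contradicts the nefness of $\F|_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gg}]
Every line $l\subset\P^{d+2}$ lies in the span of some $S$ as in Lemma~\ref{lem-surface}.
Indeed, for a smooth $m$-fold in $\P^N$ with $m\geq3$, the hyperplanes tangent at a point of $l$ form a set of dimension at most $N-m$, while those containing $l$ form a $\P^{N-2}$.
So Bertini's theorem applies twice.

Let $0\to\F\to\V\to\cO_X(1)\to0$ be the non-split extension given by $H^1(\E)=\C$.
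Then $H^\bullet(\V(-1))=H^\bullet(\V(-2))=0$, so $H^0(\V)=H^0(\V|_S)$ for every $S$.
By Lemma~\ref{lem-surface}, $\V|_S$ is globally generated, and hence so is $\V$.

For $y\in X$, we claim that $H^0(\V\otimes\m_y)\to H^0(\m_y(1))$ is surjective.
Otherwise its image consists of linear forms vanishing on some line $l\subset\P^{d+2}$ through $y$.
Choose $S$ whose span contains $l$.
Then the corresponding map on $S$ is not surjective either.
This contradicts $H^1(\F|_S\otimes\m_y)=0$, which follows from Lemma~\ref{lem-surface}.

Now extend a given vector in the fiber of $\F$ at $y$ to a section of $\V$.
Its image in $H^0(\cO_X(1))$ vanishes at $y$.
By the claim, we can subtract a section of $\V\otimes\m_y$ so as to obtain a section of $\F$.
Thus $\F$ is globally generated.
In particular $0\leq(\zeta+H)^5=5d-30+q$.
For $d=3,4$ we have $q=9,6$, and this inequality fails.
\end{proof}

\section{Characterization of Cayley bundles: Proof of Theorem~\ref{thm-Cayley}}\label{sec-Cayley}
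Here $X\subset\P^{n+2}$ is an intersection of two quadrics, $n\in\{4,5\}$, $c_1=-1$ and $c_2(\E)=H^2$.
Each quadric of the pencil gives a morphism $\varphi\colon X\to Q^m$.
It is the inclusion ($m=n+1$) if the quadric is smooth, and the double cover given by projection from the vertex ($m=n$) otherwise.
A \emph{spinor bundle on $X$} is the pull-back of a spinor bundle by such a $\varphi$.
It has rank $4$ if $m\geq5$ and rank $2$ if $m=4$.
We use the basic properties of spinor bundles from \cite{Ott1}.

\subsection{Step 1: a monad}
By \eqref{eq-LP} and Lemma~\ref{lem-RR}, we have $\chi(\E(-1))=0$ and $H^\bullet(\E)=H^1(\E)=\C$.
We claim that $H^\bullet(\E(-j))=0$ for $1\leq j\leq n-3$.
For $n=5$ this follows from \eqref{eq-LP} and Serre duality.

For $n=4$ it suffices, by Serre duality, to show that $H^1(\E(-1))=0$.
As $h^1(\E)=1$, a non-zero class would be killed by a space of linear forms of codimension at most $1$.
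A general such form defines a smooth section $Y$ with $H^0(\E|_Y)\neq0$.
Then $k\geq1$ and $z\geq4$, contradicting \eqref{eq-z}.

Since $\E^\vee\simeq\E(1)$, there are unique non-split extensions
\[0\to\cO_X(-1)\to\K\to\E\to0,\qquad0\to\K\to\G\to\cO_X\to0.\]
Thus $\E$ is the cohomology of a monad
\begin{equation}\label{eq-monad}
\cO_X(-1)\xrightarrow{\ a\ }\G\xrightarrow{\ b\ }\cO_X.
\end{equation}
By uniqueness, $\G^\vee\simeq\G(1)$.
By construction $H^\bullet(\G)=0$.
With Serre duality and the claim, this gives
\begin{equation}\label{eq-Gvan}
H^\bullet(\G(-j))=0\qquad(0\leq j\leq n-2).
\end{equation}
The bundle $\G$ is semi-stable of slope $-1/2$.
Indeed, $H^0(\G)=0$ and self-duality exclude destabilizing subsheaves of rank $1$ and $3$.
A subsheaf of rank $2$ has negative degree, as one sees from the filtration with factors $\cO(-1)$, $\E$, $\cO$.

\subsection{Step 2: the middle term}
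\begin{claim}\label{claim-filt}
$\G$ has a filtration whose factors are spinor bundles on $X$.
\end{claim}
\begin{proof}
Write $X=\{f=f'=0\}$ with $Q=\{f=0\}$ smooth, and let $\cS$ be a spinor bundle on $Q$.
There are exact sequences $0\to\cS\to\cO^8\to\cS'(1)\to0$, where $\cS'$ is again a spinor bundle.
Using them $n-1$ times together with \eqref{eq-Gvan}, we identify $\Ext^i(\cS|_X,\G)$ with a cohomology group of degree $i+n-1$ on $X$.
So it vanishes for $i\geq2$.
Both $\G$ and $\cS|_X$ have total Chern class $1-2H+2H^2-H^3$.
Hence
\[\chi(\cS|_X,\G)=\chi_Q(\cS,\cS)-\chi_Q(\cS(2),\cS)=0,\]
where the last equality follows from the same sequences.

The bundle $\cS|_X$ is stable.
Subsheaves of rank $1$ and $3$ are handled by $H^0(\cS|_X)=H^0(\cS^\vee(-1)|_X)=0$.
The bundle $(\bigwedge^2\cS)(1)$ is $\Omega_Q(1)$ on $Q^6$ and $\Omega_Q(1)\oplus\cO$ on $Q^5$, where the summand $\cO$ is a symplectic form.
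Since $H^0(\Omega_Q(1)|_X)=0$, it has no non-zero decomposable section on $X$.
So there is no rank $2$ subsheaf with $c_1\geq-1$.
Thus any non-zero map $\cS|_X\to\G$ is an isomorphism, and in that case we are done.

We may therefore assume that $\Ext^\bullet_Q(\cS,\G)=0$ for each spinor bundle $\cS$ on $Q$.
By \cite{Kapranov}, the sequence formed by $\cO(-2)$, $\cO(-1)$, the spinor bundles, and $\cO,\dots,\cO(n-2)$ is a full exceptional collection on $Q$.
By \eqref{eq-Gvan}, $\G$ lies in $\langle\cO_Q(-2),\cO_Q(-1)\rangle$.
Being a torsion sheaf on $Q$, it has a resolution
\[0\to\cO_Q(-2)^8\xrightarrow{\ A\ }\cO_Q(-1)^8\to\G\to0.\]
Since $f'$ kills $\G$, there are a matrix $B$ of linear forms and constant matrices $C,C'$ with
\[AB=f'I+fC,\qquad BA=f'I+fC'\]
on $\P^{n+2}$.
It follows that $CA=AC'$ and $BC=C'B$.
So for an eigenvalue $\lambda$ of $C$, the pair $(A,B)$ restricts to a matrix factorization of $f'+\lambda f$ on $\ker(C-\lambda)$ and $\ker(C'-\lambda)$.

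Passing to quotients and repeating, we make $A$ block triangular, where each diagonal block is an irreducible linear matrix factorization of a member of the pencil other than $f$.
Such a factorization is a simple $\Z/2$-graded Clifford module, so it comes from the non-degenerate part of the quadratic form.
On $Q$ each diagonal block is therefore injective, and its cokernel is a spinor bundle on $X$.
\end{proof}

If the filtration has more than one factor, then $n=4$ and there are two factors of rank $2$.
Their second Chern classes are among the classes $\frac12H^2\pm e_i$ of \S\ref{ss-odd} and add up to $H^2$.
So, for a single $\varphi\colon X\to Q^4$ and the two spinor bundles $\cS^\pm$ on $Q^4$, we have
\[0\to\varphi^*\cS^+\to\G\to\varphi^*\cS^-\to0.\]
By self-duality, $\G$ also contains $\varphi^*\cS^-$.
The two factors are stable and not isomorphic, so the sequence splits.
In all cases we conclude that $\G\simeq\varphi^*\cS$, where $\cS$ is a spinor bundle on $Q^5$ or $Q^6$, or $\cS=\cS^+\oplus\cS^-$ on $Q^4$.

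\subsection{Step 3: descent}
The maps $a,b$ in \eqref{eq-monad} come from sections of $\cS(1)$ and $\cS^\vee$ on $Q^m$.
This follows from the Koszul sequence if $\varphi$ is an inclusion, and from $\varphi_*\cO_X=\cO\oplus\cO(-1)$ otherwise.
Their composite is a linear form vanishing on $\varphi(X)$, hence zero.
A non-empty zero locus of either section has dimension at least $m-4$ and would meet $\varphi(X)$.
So \eqref{eq-monad} is the pull-back of a monad on $Q^m$.
Its cohomology is a rank $2$ bundle with $c_1=-1$, $c_2=H^2$ and no sections.
For $m=5$ this is a Cayley bundle.
The case $m=6$ is impossible, because $Q^6$ contains a $\P^3$.

Let $m=4$; compare \cite[Example~2.2]{APW} and \cite{Ott2}.
Regard the components $a_\pm,b_\pm$ as sections of $\cS^\pm(1)$.
They are non-zero, and $a_+\wedge b_+=-a_-\wedge b_-$.
This linear form vanishes on the zero planes of $a_+$ and $a_-$, which are disjoint and hence span $\P^5$.
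So the form is zero, and $b_\pm$ is a non-zero multiple of $a_\pm$.

Now $\cS^+\oplus\cS^-$ is the restriction of the spinor bundle on $Q^5\supset Q^4$.
The symplectic form $\omega$ of that bundle is block diagonal on $Q^4$, since $\Hom(\cS^+,\cS^-)=0$.
After rescaling the two summands, we have $b=\omega(a,\cdot)$.
The section $a$ extends to $Q^5$, and the extension has no zeros by the dimension count above.
Hence the monad extends to $Q^5$, and $\E$ is again the pull-back of a Cayley bundle. \qed

\section{Characterization and existence: Proof of Theorem~\ref{mthm}}\label{sec-ex}

\subsection{Characterization}
A split bundle has $-K_{\P(\E)}$ nef exactly in case (i), and then $-K_{\P(\E)}$ is big.
Let $\E$ be indecomposable with $-K_{\P(\E)}$ nef.
We go through the table in Theorem~\ref{thm-num}.

In the first two rows, a section of $\E$, respectively $\E(1)$, vanishes in codimension $2$.
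Lemma~\ref{lem-small} gives (ii), respectively (iii).
In the third row, $\chi(\E)=\chi(\E(-1))=0$, so \eqref{eq-LP} and Serre duality give (iv).
In the fourth row, Theorem~\ref{thm-gg} shows that $d=5$ and that a general section of $\E(1)$ vanishes on a smooth surface $S$ of degree $8$.
We have $-K_S\sim H|_S$, and $\I_S(2)$ is globally generated.
The surface is connected because $H^1(\I_S)=H^1(\E(-1))=0$.
This gives (v).
The last row gives (vi) by Theorem~\ref{thm-Cayley}.

Conversely, the Hartshorne--Serre correspondence shows that the non-split extensions in (ii), (iii) and (v) exist, are unique and are locally free.
In (ii), (iv) and (v) the bundle $\E(1)$ is globally generated, so $\eta=\xi+\frac{n-1}{2}H$ is ample.

In (vi) the bundle $\E(2)$ is globally generated.
The same holds in (iii), since $\I_Q$ is $2$-regular.
The only point to check for this is the surjectivity of $H^0(\cO_X(1))\to H^0(\cO_Q(1))$, which is clear for $d\geq3$.
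If it failed for $d=2$, then $Q$ would be the intersection of two members of $|H|$, contrary to $\omega_Q=\cO_Q(-2)$.
So in (iii) and (vi), the divisor $\eta=\xi+\frac n2H$ is ample if $n\geq5$.
For $n=4$ it is nef, and $\eta^5=31d-23c+q>0$.

\subsection{Existence of (ii), (iii), (iv) and (vi)}
For $d=4,5$, the required planes and quadrics have appeared in \S\ref{sec-num}; for $d=5$ one may take $Q=X\cap\Gr(2,V_4)$.
For $(n,d)=(5,5)$, take $P=\{U\supset\ker\omega\}$.
There are smooth cubic $4$-folds containing a plane, and they also contain the residual quadric surfaces.
For $d=2$, let $Q\subset\P(1^5,2)$ be the smooth quadric surface $\{x_0=y=f_2(x)=0\}$.
A general quartic containing $Q$ is smooth by Bertini's theorem, since the coefficients of the three equations have no common zero on $Q$.

Every smooth intersection of two quadrics in $\P^6$ has an Ulrich bundle of rank $2$ \cite{ES}.
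So does a smooth Pfaffian cubic $4$-fold \cite{BD}, namely the cokernel of its skew matrix.
For $d=2$, let $X$ be the preimage of a general quadric under $(x_0^2:\dots:x_4^2:y)\colon\P(1^5,2)\to\P^5$.
Let $\E(1)$ be the pull-back of a dual spinor bundle.
It is globally generated and $(c_1,c)=(0,2)$, so $\E$ is of type (iv).

For (vi), use the morphisms $X\to Q^5$ described at the start of \S\ref{sec-Cayley}.

\subsection{Existence of (v)}
The equations $p_{13}+p_{24}=p_{14}+p_{25}=0$ on $\Gr(2,5)$ span a pencil of forms of rank $4$, so they define the quintic del Pezzo $4$-fold $X$.
The open set $\{p_{12}\neq0\}\simeq\C^4$ consists of the row spaces of
\[\begin{pmatrix}1&0&t_0&t_1&t_2\\0&1&t_1&t_2&t_3\end{pmatrix}.\]
On it, the coordinates of $X\subset\P^7$ are $1,t_0,t_1,t_2,t_3$ and
\[A=t_0t_2-t_1^2,\qquad B=t_0t_3-t_1t_2,\qquad C=t_1t_3-t_2^2.\]
Consider the map $\C^4\to\Gr(2,7)$ given by the row space of
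\[\begin{pmatrix}
1&0&t_0&t_1&t_0^2&t_1^2&2t_1t_3-t_2^2\\
0&1&t_2&t_3&2t_0t_2-t_1^2&t_2^2&t_3^2
\end{pmatrix}.\]
The minors involving one of the first two columns are polynomials of degree at most $2$ in the $t_i$.
Up to sign, they include $1$ and all the $t_i^2$.
The other minors are
\begin{gather*}
m_{34}=B,\quad m_{35}=t_0A,\quad m_{36}=t_2A,\quad m_{37}=t_3B-t_2C,\\
m_{45}=t_1A-t_0B,\quad m_{46}=-t_1C,\quad m_{47}=-t_3C,\\
m_{56}=A^2,\quad m_{57}=B^2-2AC,\quad m_{67}=C^2.
\end{gather*}
So all the minors are restrictions of quadratic forms on $\P^7$, and these forms have no common zero.
The map thus extends to a morphism $X\to\Gr(2,7)$.
The dual tautological bundle pulls back to a globally generated bundle $\E(1)$ with $c_1(\E)=0$.

In coordinates $(y_0,y_1,z_0,z_1,x_0,x_1,x_2)$, every vector in the above row space satisfies
\[x_0y_0+x_1y_1=z_0^2,\qquad x_1y_0+x_2y_1=z_1^2.\]
So the image of $\P(\E)\to\P^6$ has dimension at most $4$, and $0=(\zeta+H)^5=25-10c+q$.
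As $q\geq0$, we get $c\geq3$.
By the characterization already proved, $\E$ is of type (v).
This finishes the proof of Theorem~\ref{mthm}. \qed

\section{Non-big bundles on threefolds: Proof of Theorem~\ref{thm-3}}\label{sec-3}
If $\E$ is pulled back from $\Gr(2,4)$ as in the statement, then $-K_{\P(\E)}$ is the pull-back of $\cO(2)$ by a morphism to $\P^3$.
So it is nef and not big.

Conversely, put $M=\P(\E)$ and suppose that $-K_M$ is nef with $K_M^4=0$.
Let $H$ be the ample generator of $\Pic X$, and write $-K_X=iH$, $d=H^3$, $c_1(\E)=c_1H$ and $c=c_2(\E).H$.
By \eqref{eq-segre} with $t=i/2$, we have
\begin{equation}\label{eq-nonbig}
4c=(i^2+c_1^2)d.
\end{equation}

\subsection{Step 1: parity}
Suppose that $c_1\not\equiv i\pmod2$, and twist so that $c_1=i-1$.
Then $4\mid d$, so $i\leq2$.
If $i=2$, then $d=4$ and $c=5$, and $\chi(\E(-1))=1-\frac c2$ is not an integer.

If $i=1$, then $\chi(\E)=2-\frac c2$ shows that $8\mid d$.
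So $H$ is very ample, and $X$ has a complete $1$-dimensional family of lines by Shokurov's theorem \cite[Ch.~4]{IP}.
As $\xi+\frac12H$ is nef, $\E$ is nef on lines, and Lemma~\ref{lem-lines} gives $\alpha=0$.
But $\deg\alpha$ is a positive multiple of $c>0$.

Hence a twist $\F$ of $\E$ has determinant $\cO_X(-K_X)$.
From now on $\xi$ is the tautological divisor of $\F$, so that $-K_M=2\xi$.

\subsection{Step 2: semi-ampleness}
By \eqref{eq-nonbig} we have $\xi^3.H=i^2d/2>0$, so $\xi$ has numerical dimension $3$.
For a nef divisor $L$ of numerical dimension $\nu$, the Kawamata--Viehweg theorem gives $H^j(K_M+L)=0$ for $j>\dim M-\nu$.
Thus $H^j(m\xi)=0$ for $j\geq2$ and $m\geq-1$.
Since $\xi^4=0$, the polynomial $\chi(m\xi)$ has degree at most $2$.
It is invariant under $m\mapsto-2-m$, and takes the values $0$ and $1$ at $m=-1$ and $m=0$.
Therefore
\begin{equation}\label{eq-chi}
h^0(m\xi)-h^1(m\xi)=(m+1)^2\qquad(m\geq-1).
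\end{equation}
In particular $h^0(\F)\geq4$.

The nef divisors $\xi$ and $H$ are not big, so they span the pseudo-effective cone of $M$.
Hence $H^0(\F(-1))=0$, and two linearly independent sections of $\F$ never lie in a rank $1$ subsheaf.
So $\F$ is generically generated, and defines a rational map $\psi$ from $X$ to the Grassmannian of lines in $\P(H^0(\F))$.
These lines sweep out the image $W$ of the rational map given by $|\xi|$.

We claim that $\dim W=3$.
Suppose first that the image of $\psi$ is a curve.
This curve is rational.
Outside a subset of codimension $2$, the subsheaf of $\F$ generated by global sections is then the pull-back of $\cO_{\P^1}(a)\oplus\cO_{\P^1}(b)$ with $a\geq1$.
This gives a rank $1$ subsheaf with two independent sections, a contradiction.
The image of $\psi$ is not a point, since $h^0(\F)\geq4$.
So $W$ is covered by a family of lines of dimension at least $2$.
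As $W$ is not a plane, $\dim W\geq3$, and equality holds because $\xi$ is not big.

Thus the Iitaka dimension of $-K_M$ equals its numerical dimension.
A nef anti-canonical divisor with this property is semi-ample by \cite[Theorem~6.1]{Kawamata}.

\subsection{Step 3: the section ring}
The ring $R=\bigoplus_{m\geq0}H^0(m\xi)$ is a finitely generated normal domain of dimension $4$.
Since $\xi$ spans an extremal ray of the pseudo-effective cone, every prime component of a member of $|m\xi|$ has class in $\Z_{>0}\,\xi$.
So every homogeneous element of $R$ of positive degree is a product of homogeneous primes, and $R$ is factorial.

\begin{claim}
The graded module $N=\bigoplus_{m\geq-1}H^1(m\xi)$ is isomorphic to $R(-k)$ for some $k\geq1$.
\end{claim}
\begin{proof}
Let $T=\P_M(\cO\oplus\cO(\xi))$, with tautological divisor $L$.
This divisor is semi-ample, and defines a morphism $g\colon T\to B=\Proj R[t]$ with connected fibers and of relative dimension $1$.
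Since $-K_T=2L+\xi$ is semi-ample, there is a klt pair $(T,\Delta)$ with $K_T+\Delta\sim_\Q0$.
The base of a contraction of such a pair underlies a klt pair \cite[Theorem~0.2]{Ambro}.
So $B$ has rational singularities.

For a surjective morphism of smooth projective varieties with connected fibers and of relative dimension $1$, the first direct image of the canonical sheaf is the canonical sheaf of the base \cite[Proposition~7.6]{Kollar}.
We apply this to resolutions of $T$ and $B$.
Since higher direct images of canonical sheaves are torsion-free \cite[Theorem~2.1]{Kollar}, we obtain $R^1g_*\omega_T\simeq\omega_B$.

The preimage of $\Spec R=\{t\neq0\}$ is $\Spec_M\bigoplus_{m\geq0}\cO(m\xi)$.
Its canonical sheaf is the pull-back of $\cO(K_M+\xi)=\cO(-\xi)$.
Hence $N\simeq\omega_R$.
This module is reflexive of rank $1$ over a factorial ring, so it is free.
Its homogeneous generator has degree $k\geq1$, because $H^1(-\xi)=H^1(\cO_M)=0$.
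\end{proof}

By \eqref{eq-chi}, the Hilbert series of $R$ is
\[\frac{1+s}{(1-s)^3(1-s^k)}.\]
Let $R'\subset R$ be the subring generated by $R_1$.
It has dimension $4$, since $\dim W=3$.

If $k\geq2$, then $\dim R_1=4$ and $R'$ is a polynomial ring.
For $k\geq3$ this contradicts $\dim R_2=9$.
For $k=2$ the series is $(1-s)^{-4}$, so $R=R'$.
If $k=1$, then $\dim R_1=5$, and $R'$ is the coordinate ring of a hypersurface of degree at least $2$ in $\P^4$.
As $R$ has the Hilbert series of a quadric, we again have $R=R'$.

So $R$ is generated in degree $1$.
Since $\xi$ is semi-ample, $|\xi|$ is base point free.
Its image has dimension $3$, so four general sections generate $\F$.
They define the required morphism $X\to\Gr(2,4)$.

\subsection{Step 4: existence}
Let $X$ be a del Pezzo $3$-fold.
If $d\geq2$, then four general sections of $H$ give a finite morphism $X\to\P^3$.
Let $\E$ be the pull-back of a null-correlation bundle.
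Then $\E(1)$ is globally generated with determinant $\cO_X(-K_X)$, and $c=d$.
So $-K_{\P(\E)}$ is nef, and it is not big because \eqref{eq-nonbig} holds.

If $d=1$, a bundle $\F$ as above would give $\E=\F(-1)$ with $c_1=0$ and $c=1$.
Then $\chi(\E)=2-c=1$, and $H^2(\E)=0$ by the Le Potier theorem.
This contradicts $H^0(\F(-1))=0$, and Theorem~\ref{thm-3} is proved. \qed

\begin{thebibliography}{99}
\bibitem{Ambro} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005).
\bibitem{APW} V.~Ancona, T.~Peternell and J.~A.~Wi\'sniewski, \emph{Fano bundles and splitting theorems on projective spaces and quadrics}, Pacific J. Math. \textbf{163} (1994).
\bibitem{BD} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris \textbf{301} (1985).
\bibitem{DM} O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998).
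\bibitem{Eisenbud} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).
\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Hyperelliptic curves and Ulrich sheaves on the complete intersection of two quadrics}, arXiv:2212.07227.
\bibitem{Fujita} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.
\bibitem{FHI1} T.~Fukuoka, W.~Hara and D.~Ishikawa, \emph{Classification of rank two weak Fano bundles on del Pezzo threefolds of degree four}, arXiv:2004.03318.
\bibitem{FHI2} T.~Fukuoka, W.~Hara and D.~Ishikawa, \emph{Rank two weak Fano bundles on del Pezzo threefolds of degree five}, arXiv:2105.10768.
\bibitem{FHI3} T.~Fukuoka, W.~Hara and D.~Ishikawa, \emph{Rank two weak Fano bundles on Fano threefolds of Picard rank one}, arXiv:2505.03263.
\bibitem{Ishikawa} D.~Ishikawa, \emph{Weak Fano bundles on cubic threefolds}, Manuscripta Math. \textbf{149} (2016).
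\bibitem{IP} V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.
\bibitem{Kanemitsu} A.~Kanemitsu, \emph{Classification of Mukai pairs with dimension $4$ and rank $2$}, arXiv:1806.07587.
\bibitem{Kapranov} M.~M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. \textbf{92} (1988).
\bibitem{Kawamata} Y.~Kawamata, \emph{Pluricanonical systems on minimal algebraic varieties}, Invent. Math. \textbf{79} (1985).
\bibitem{Kollar} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).
\bibitem{Langer} A.~Langer, \emph{Fano $4$-folds with scroll structure}, Nagoya Math. J. \textbf{150} (1998).
\bibitem{Larson} H.~K.~Larson, \emph{Universal degeneracy classes for vector bundles on $\P^1$ bundles}, Adv. Math. \textbf{380} (2021).
\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.
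\bibitem{MOS1} R.~Mu\~noz, G.~Occhetta and L.~E.~Sol\'a Conde, \emph{Rank two Fano bundles on $G(1,4)$}, arXiv:1109.5815.
\bibitem{MOS2} R.~Mu\~noz, G.~Occhetta and L.~E.~Sol\'a Conde, \emph{A classification theorem on Fano bundles}, arXiv:1204.4793.
\bibitem{MOS3} R.~Mu\~noz, G.~Occhetta and L.~E.~Sol\'a Conde, \emph{On rank $2$ vector bundles on Fano manifolds}, arXiv:1104.1490.
\bibitem{NO} C.~Novelli and G.~Occhetta, \emph{Ruled Fano fivefolds of index two}, Indiana Univ. Math. J. \textbf{56} (2007).
\bibitem{OSS} C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.
\bibitem{Ott1} G.~Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. \textbf{307} (1988).
\bibitem{Ott2} G.~Ottaviani, \emph{On Cayley bundles on the five-dimensional quadric}, Boll. Un. Mat. Ital. A (7) \textbf{4} (1990).
\bibitem{Reider} I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988).
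\bibitem{SW} M.~Szurek and J.~A.~Wi\'sniewski, \emph{Fano bundles over $\P^3$ and $Q_3$}, Pacific J. Math. \textbf{141} (1990).
\bibitem{Tak1} Y.~Takahashi, \emph{Weak Fano bundles of rank $2$ over hyperquadrics $Q^n$ of dimension $n\geq5$}, arXiv:2501.11047.
\bibitem{Tak2} Y.~Takahashi, \emph{Rank-two weak Fano bundles on a four-dimensional quadric hypersurface $Q^4$}, arXiv:2608.13916.
\bibitem{Yasutake} K.~Yasutake, \emph{On the classification of rank $2$ almost Fano bundles on projective space}, Adv. Geom. \textbf{12} (2012).
\end{thebibliography}

\end{document}
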